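\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\DEF}{\sl}
\newcommand{\sig}{\Sigma_{2}^{\mathrm{P}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Inapproximability of Hitting All Maximal Independent Sets]{Inapproximability of Hitting All Maximal Independent Sets of a Bipartite Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\eps>0$ it is $\sig$-hard to tell whether the maximal independent sets of an $n$-vertex bipartite graph can be hit with $n^{\eps}$ vertices, or require $(1/2-o(1))n$ vertices. Since $n/2+1$ vertices always suffice, this gap is essentially as wide as possible. In particular, approximating the optimum within a factor $n^{1-\eps}$ is $\sig$-hard. For arbitrary graphs, the upper end of the gap becomes $(1-o(1))n$.
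\end{abstract}

\sloppy
\maketitle

\section{Introduction}

A {\DEF transversal} of a graph $G$ is a set of vertices meeting every inclusion-wise maximal independent set of $G$. We write $\tau(G)$ for the least size of a transversal. Cardinal and Joret~\cite{CJ} proved that deciding whether $\tau(G)\leq k$ is $\sig$-complete, already for bipartite graphs. Their theorem separates $\tau(G)\leq k$ from $\tau(G)\geq k+1$, and so leaves open whether $\tau(G)$ can be estimated, possibly with the help of an NP oracle.

We prove that even very rough estimates are as hard as the exact value. For every fixed $0<\eps<1$, it is $\sig$-hard to distinguish between
$$
\tau(G)\leq n^{\eps}\qquad\text{and}\qquad \tau(G)\geq \frac n2-n^{1-\eps/20}
$$
for $n$-vertex bipartite graphs $G$. For arbitrary graphs the same holds with $n$ in place of $n/2$ (Theorem~\ref{thm:main}). Both ends of the gap are essentially optimal: every bipartite graph has $\tau(G)\leq n/2+1$, and transversals of size $n^{o(1)}$ can be found in time $2^{n^{o(1)}}$.

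We also locate the approximation threshold for polynomial-time algorithms without an oracle. The ratio $n/c$ is achievable for every constant $c$, whereas no computable ratio $o(n)$ is, unless $\mathrm{FPT}=\mathrm{W}[1]$.

\subsection{Previous works}
The relevant literature concerns the exact complexity of the problem, approximation at the second level of the polynomial hierarchy, and extremal constructions.

\subsubsection{Clique transversals and fibres.}
The transversals of a graph are the {\DEF clique transversals} of its complement. The transversals of the comparability graph of a poset are the {\DEF fibres} of that poset. Erd\H{o}s, Gallai, and Tuza~\cite{EGT} showed that finding a smallest clique transversal is NP-hard, and Guruswami and Pandu Rangan~\cite{GR} did so for complements of bipartite graphs, among other classes. Duffus, Kierstead, and Trotter~\cite{DKT} showed that recognizing fibres is coNP-complete and that minimizing their size is NP-hard.

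The closest result to ours is the theorem of Cardinal and Joret~\cite{CJ} quoted above, which builds on~\cite{DKT} and on the work of Marx~\cite{Marx} on clique coloring. A minimization version of clique coloring was recently proved $\sig$-hard by Hamada, Okada, Ono, and Otachi~\cite{HOOO}. We know of no earlier $\sig$-hardness result for approximating $\tau$, even on unrestricted graphs.

\subsubsection{Approximation at the second level.}
Umans~\cite{Umans} used dispersers, together with self-improvement by composition, to show that several minimization problems on formulas and circuits are $\sig$-hard to approximate within polynomial factors. The factors were improved by Ta-Shma, Umans, and Zuckerman~\cite{TUZ} and by Dick and Umans~\cite{DU}. The right exponent is not always $1$: for one of the problems in~\cite{DU} it is $1/2$.

Our starting point, Lemma~\ref{lem:formula}, is a form of the gap established in~\cite{Umans,TUZ}, and we claim no novelty for it. The recursion in Section~\ref{sec:recursion} adapts the idea of composition to graphs. The additional difficulty is that every closed neighborhood is a transversal. A reduction therefore cannot contain a single gadget vertex of small degree, and for our gap the graphs have to be almost complete, or almost complete bipartite.

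\subsubsection{Graphs without small transversals.}
Graphs whose smallest clique transversal has size $n-o(n)$ appear in~\cite{EGT}. Cooper and Hollars~\cite{CH} constructed graphs with $\tau=\Omega(n^{1/3}/\log n)$ in which all maximal independent sets have linear size. Xu~\cite{Xu} reports that Shangguan and Gao have communicated a counterexample to the conjecture that $\tau=o(n)$ for such graphs. We do not use these results. In Section~\ref{sec:amplify} we place copies of a graph on the lines of a triangle-free geometry, a device familiar from Ramsey theory; see for instance Dudek and R\"odl~\cite{DR}.

\subsection{Plan}
Section~\ref{sec:prelim} fixes the complexity-theoretic terminology. Section~\ref{sec:main} contains the reduction: we create a gap for formulas, transfer it to bipartite graphs, and then widen it. Section~\ref{sec:tight} discusses tightness and algorithms without an oracle.

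\section{Gap Problems and the class $\sig$}
\label{sec:prelim}

The class $\sig=\mathrm{NP}^{\mathrm{NP}}$ consists of the languages accepted in nondeterministic polynomial time with an NP oracle. By a {\DEF sentence} we mean an expression $\varphi=\exists x\,\forall y\ \psi(x,y)$, where $x$ and $y$ are vectors of boolean variables and $\psi$ is a boolean formula. Its length is denoted by $|\varphi|$.

\begin{lemma}[Stockmeyer~\cite{S76}; Wrathall~\cite{W76}]
\label{lem:qsat}
The set of true sentences is $\sig$-complete.
\end{lemma}

Accordingly, distinguishing between two properties is {\DEF $\sig$-hard} if some deterministic polynomial-time map sends true sentences to instances with the first property, and false sentences to instances with the second. By padding, we may assume that $|\varphi|$ exceeds any given constant.

An algorithm {\DEF approximates $\tau$ within a factor $\alpha$} if it returns a number between $\tau(G)$ and $\alpha\tau(G)$. Lower bounds for this task also apply to algorithms that must return a transversal. We write $[N]:=\{1,\dots,N\}$.

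\section{Proof of the Main Result}
\label{sec:main}

\subsection{Formulas with a Gap}

Let $\Phi$ be a CNF formula in which some variables $w_1,\dots,w_N$ are designated as {\DEF inputs}. A set $S\subseteq[N]$ is {\DEF feasible} if some satisfying assignment of $\Phi$ makes $w_i$ true for all $i\in S$. Let $\kappa(\Phi)$ be the least size of an infeasible set, or $\infty$ if there is none.

We include a proof of the next lemma in order to have the exact form we need. The encoding is that of Parvaresh and Vardy~\cite{PV}, and the counting argument is that of Guruswami, Umans, and Vadhan~\cite{GUV}.

\begin{lemma}
\label{lem:formula}
Fix $0<\eta<1$. Given a sentence $\varphi$, one can construct in polynomial time a CNF formula $\Phi$ with $N\geq|\varphi|$ inputs such that $\kappa(\Phi)\leq N^{\eta}$ if $\varphi$ is true, and $\kappa(\Phi)\geq N^{1-\eta}$ if $\varphi$ is false.
\end{lemma}

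\begin{proof}
Let $\varphi=\exists x\,\forall y\ \psi(x,y)$, with $x\in\{0,1\}^e$. Put
$$
r:=\lceil 2/\eta\rceil,\qquad s:=\max\{|\varphi|,e+1,2r\},\qquad h:=s^r .
$$
Choose a prime $p$ with $rsh\leq p\leq 2rsh$, let $N:=p^r$, and identify $[N]$ with $\F_p^r$. Then $N$ is polynomial in $|\varphi|$, and
\begin{equation}
\label{eq:param}
(e+1)p\leq p^2\leq N^{\eta},\qquad N/h^r\leq(2rs)^r\leq h^2\leq p^2\leq N^{\eta}.
\end{equation}
Find an irreducible polynomial $R\in\F_p[Z]$ of degree $s$. This can be done deterministically in time polynomial in $p$ and $s$~\cite{Shoup}.

To a binary string $u$ of length $|u|\leq e$ associate the polynomial $f_u:=Z^{|u|}+\sum_{i=1}^{|u|}u_iZ^{i-1}$. These polynomials are distinct modulo $R$. Let $f_{u,j}$ be the remainder of $f_u^{h^j}$ modulo $R$, and set
$$
C(u):=\{(f_{u,0}(a),\dots,f_{u,r-1}(a)):a\in\F_p\}\subseteq\F_p^r .
$$

We first show that if $S\subseteq\F_p^r$ and $|S|<h^r$, then fewer than $h^r$ strings $u$ satisfy $C(u)\subseteq S$. By counting coefficients, there is a nonzero polynomial $Q$ in $r$ variables, of degree less than $h$ in each, that vanishes on $S$. If $C(u)\subseteq S$, then $Q(f_{u,0},\dots,f_{u,r-1})$ vanishes on $\F_p$. Its degree is less than $rsh\leq p$, so it is the zero polynomial. Hence $f_u$, viewed in the field $\F_p[Z]/(R)$, is a root of $Q(Y,Y^h,\dots,Y^{h^{r-1}})$. Distinct monomials of $Q$ yield distinct powers of $Y$, so this last polynomial is nonzero. Its degree is less than $h^r$, which gives the bound.

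Now consider the following nondeterministic algorithm with input $S\subseteq\F_p^r$.
\begin{enumerate}
\item Reject if $|S|\geq h^r$.
\item List all $x\in\{0,1\}^e$ such that $C(u)\subseteq S$ for every prefix $u$ of $x$.
\item For each listed $x$, guess a vector $y$ and check that $\psi(x,y)$ is false. Accept if all checks succeed.
\end{enumerate}
The list is found by depth-first search on prefixes. By the previous paragraph, fewer than $h^r$ prefixes pass the test, so the running time is polynomial. The Cook--Levin construction gives a CNF formula $\Phi$ such that an assignment to its $N$ inputs extends to a satisfying assignment exactly when the corresponding set $S$ is accepted.

If $\varphi$ is false, then all sets of size less than $h^r$ are accepted, so $\kappa(\Phi)\geq h^r$. If $\varphi$ is true with witness $x$, let $S$ be the union of the sets $C(u)$ over the prefixes $u$ of $x$. No superset of $S$ is accepted, so $\kappa(\Phi)\leq|S|\leq(e+1)p$. The lemma follows from~\eqref{eq:param}.
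\end{proof}

\subsection{Strong Transversals}

Our gadgets contain large cliques, and we make them bipartite by taking double covers. The {\DEF double cover} $G\times K_2$ of a graph $G=(V,E)$ has vertex set $V\times\{0,1\}$, with $(u,0)$ adjacent to $(v,1)$ whenever $uv\in E$.

Call a pair $(I,J)$ of subsets of $V$ {\DEF closed} if $I$ is the set of vertices with no neighbor in $J$, and $J$ is the set of vertices with no neighbor in $I$. This says exactly that $(I\times\{0\})\cup(J\times\{1\})$ is a maximal independent set of $G\times K_2$. A {\DEF strong transversal} of $G$ is a set meeting $I\cup J$ for every closed pair $(I,J)$. Let $\sigma(G)$ be the least size of such a set.

\begin{lemma}
\label{lem:cover}
Every graph $G$ satisfies $\tau(G)\leq\sigma(G)\leq\tau(G\times K_2)\leq2\sigma(G)$.
\end{lemma}

\begin{proof}
If $I$ is a maximal independent set of $G$, then $(I,I)$ is closed. The projection to $V$ of a transversal of $G\times K_2$ is a strong transversal. If $X$ is a strong transversal, then $X\times\{0,1\}$ is a transversal of $G\times K_2$. These three facts give the three inequalities.
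\end{proof}

Our aim is thus to make $\sigma$ small for true sentences, and $\tau$ large for false ones.

\subsection{A Recursive Construction}
\label{sec:recursion}

Let $\Phi$ be a CNF formula with inputs $w_1,\dots,w_N$ and no empty clause. We assume that it contains the clause $w_i\vee\bar w_i$ for each $i\in[N]$; adding these clauses does not change $\kappa(\Phi)$. Let $L$ be the total number of occurrences of literals in $\Phi$, and let $K\in[N]$.

Define graphs $F_0,F_1,\dots$ as follows. The graph $F_0$ is a single vertex. For $d\geq1$, the graph $F_d$ consists of $N$ disjoint copies of $F_{d-1}$, numbered from $1$ to $N$, and of the following new vertices:
\begin{itemize}
\item $K^d$ {\DEF selectors} for each occurrence of a literal in a clause;
\item one {\DEF guard} for each clause.
\end{itemize}
The new edges are these:
\begin{itemize}
\item the selectors and the guard of each clause form a clique;
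\item selectors of complementary literals are adjacent;
\item each selector of the positive literal $w_i$ is adjacent to all vertices of the $i$th copy.
\end{itemize}
The edges between selectors are those of Karp's reduction from satisfiability~\cite{Karp}. The point of the recursion is that the size of $\Phi$ is not raised to the power $d$ in the bounds below.

\begin{lemma}
\label{lem:tree}
For every $d\geq0$:
\begin{enumerate}[\rm(a)]
\item $N^d\leq|V(F_d)|\leq(1+2Ld)N^d$;
\item if $\kappa(\Phi)\geq K$, then $\tau(F_d)\geq K^d$;
\item if $\kappa(\Phi)\leq k$, where $k\geq1$, then $\sigma(F_d)\leq(1+Ld)k^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. The words selector and guard will refer to the new vertices of $F_d$ only. There are at most $LK^d+L\leq2LN^d$ of them, which gives (a).

For (b), let $X\subseteq V(F_d)$ with $|X|<K^d$. Let $S$ be the set of those $i$ for which $X$ has at least $K^{d-1}$ vertices in the $i$th copy. Then $|S|<K$, so some satisfying assignment makes $w_i$ true for all $i\in S$. In each clause choose a true literal, and a selector of this occurrence that is not in $X$. Such a selector exists since $|X|<K^d$. If $w_i$ is false, then $i\notin S$, and by induction we can also choose a maximal independent set of the $i$th copy that avoids $X$.

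The union of all these choices is independent, because only selectors of true literals were used. It dominates all selectors and guards, as well as the copies for which $w_i$ is false. If $w_i$ is true, then the $i$th copy is dominated by the selector chosen for $w_i\vee\bar w_i$. We have found a maximal independent set avoiding $X$.

For (c), let $S$ be an infeasible set with $|S|\leq k$. Let $X$ consist of all guards, together with a smallest strong transversal of the $i$th copy for each $i\in S$. Then $|X|\leq L+k\sigma(F_{d-1})\leq(1+Ld)k^d$.

Consider a closed pair $(I,J)$ such that $I\cup J$ contains no guard. Every guard then has a neighbor in $I$ and a neighbor in $J$, so both sets contain a selector of every clause. The selectors of a clause form a clique, and no edge joins $I$ to $J$. Hence $I$ and $J$ contain exactly one selector of each clause, and it is the same for both. No two of these selectors are adjacent, so their literals are all true in some assignment, which then satisfies $\Phi$.

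Since $S$ is infeasible, $w_i$ is false in this assignment for some $i\in S$. Thus no vertex of $I\cup J$ outside the $i$th copy has a neighbor in that copy. It follows that $(I,J)$ restricts to a closed pair of the $i$th copy, and so $I\cup J$ meets $X$.
\end{proof}

\begin{lemma}
\label{lem:poly}
Fix $0<\delta<1$. Given a sentence $\varphi$, one can construct in polynomial time a bipartite graph $H$ with both sides of size $m\geq|\varphi|$, such that $\tau(H)\leq m^{\delta}$ if $\varphi$ is true, and $\tau(H)\geq m^{1-\delta}$ if $\varphi$ is false.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:formula} with $\eta:=\delta/2$. We have $L\leq N^c$ for a constant $c$ depending only on $\eta$. Let
$$
K:=\lceil N^{1-\eta}\rceil,\qquad d:=\lceil(c+1)/\eta\rceil,\qquad H:=F_d\times K_2,\qquad m:=|V(F_d)|.
$$
We may assume that $N\geq4d$, so that $2+2Ld\leq N^{c+1}\leq N^{\eta d}$. By Lemma~\ref{lem:tree}(a), $N^d\leq m\leq N^{(1+\eta)d}$. Since $d$ is a constant, the construction takes polynomial time.

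We now combine Lemmas~\ref{lem:cover} and~\ref{lem:tree}. If $\varphi$ is true, then
$$
\tau(H)\leq2(1+Ld)N^{\eta d}\leq N^{2\eta d}\leq m^{\delta}.
$$
If $\varphi$ is false, then $\tau(H)\geq N^{(1-\eta)d}\geq m^{1-\delta}$, because $(1+\eta)(1-2\eta)\leq1-\eta$.
\end{proof}

\subsection{Widening the Gap}
\label{sec:amplify}

It remains to raise the upper end of the gap to almost all vertices. To do so we blow up the vertices of $H$ into cliques, and overlay many copies of the result on a single vertex set. Geometry will confine each independent set to one copy. Expansion will show that a set missing even a small fraction of the vertices contains only few of the cliques of some copy.

\begin{lemma}
\label{lem:amplify}
Let $q\geq4$ be a power of two, let $D\geq4$ be an integer, and let $H$ be a bipartite graph with both sides of size $M=q^{D-3}$. One can construct, in time polynomial in $q^D$, a graph $G$ with $q^D\leq|V(G)|\leq q^D+q^6$ such that
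$$
\sigma(G)\leq q^6+q^4\tau(H)\qquad\text{and}\qquad
\tau(G)\geq\Big(1-\frac{32DM}{q\,\tau(H)}\Big)q^D .
$$
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the sides of $H$. Put $W:=\F_q^D$, and let $\pi:W\to\F_q^3$ be the projection to the first three coordinates. For $t\in\F_q\setminus\{0\}$, let $v_t:=(1,t,\dots,t^{D-1})$.

\medskip\noindent{\it Lines.}
The elements of $\F_q^3$ are called {\DEF points}, and the cosets of $\F_q\cdot(1,t,t^2)$, for $t\neq0$, are called {\DEF lines of direction $t$}. There are $q^2(q-1)$ lines. Two distinct points are {\DEF collinear} if they lie on one of these lines, which is then unique. Any three of the vectors $(1,t,t^2)$ are linearly independent, so three lines never form a triangle. In other words,
\begin{equation}
\label{eq:triangle}
\text{a point outside a line $\ell$ is collinear with at most one point of $\ell$.}
\end{equation}
Let $\mathcal T$ be the family consisting of all singletons $\{a\}$ and, for all distinct non-collinear points $a,b$, of the set $T_{a,b}$ of points collinear with both. Then $|\mathcal T|\leq q^6$, and
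\begin{equation}
\label{eq:thin}
|T\cap\ell|\leq1\quad\text{for every $T\in\mathcal T$ and every line $\ell$.}
\end{equation}
Indeed, if $\ell$ contained two points of $T_{a,b}$, then by~\eqref{eq:triangle} it would contain both $a$ and $b$.

\medskip\noindent{\it Cells.}
Let $\Tr:\F_q\to\F_2$ be the trace. For $t\neq0$, consider the additive group
$$
C_t:=\{\lambda v_t:\lambda\in\F_q,\ \Tr(\lambda t^D)=0\},
$$
which has order $q/2$. If $\ell$ is a line of direction $t$, then $W_\ell:=\pi^{-1}(\ell)$ is partitioned into $2M$ cosets of $C_t$, the {\DEF cells} of $\ell$. The line itself is partitioned into two cosets of $\pi(C_t)$, its {\DEF halves}. The map $\pi$ sends each cell bijectively onto a half, and there are $M$ cells above each half. Label the cells above one half bijectively by $A$, and those above the other half bijectively by $B$. For $x\in W_\ell$, let $\rho_\ell(x)$ be the label of the cell of $\ell$ containing $x$.

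\medskip\noindent{\it The graph.}
The vertices of $G$ are the elements of $W$ and one {\DEF guard} $z_T$ for each $T\in\mathcal T$. The neighbors of $z_T$ are the vertices $x\in W$ with $\pi(x)\notin T$. Two distinct vertices $x,y\in W$ are
\begin{itemize}
\item nonadjacent if $\pi(x)=\pi(y)$;
\item adjacent if $\pi(x)$ and $\pi(y)$ are distinct and not collinear;
\item if $\pi(x)$ and $\pi(y)$ are distinct points of a line $\ell$, adjacent exactly when $\rho_\ell(x)$ and $\rho_\ell(y)$ are equal or adjacent in $H$.
\end{itemize}
Two distinct vertices of $W_\ell$ with the same projection have distinct labels on the same side of $H$. Therefore, for all distinct $x,y\in W_\ell$,
\begin{equation}
\label{eq:block}
xy\in E(G)\iff\text{$\rho_\ell(x)$ and $\rho_\ell(y)$ are equal or adjacent in $H$.}
\end{equation}

\begin{claim}
Let $(I,J)$ be a closed pair of $G$ such that $I\cup J$ contains no guard. Then $I\cup J\subseteq W_\ell$ for some line $\ell$, and $\rho_\ell(I\cup J)$ contains a maximal independent set of $H$.
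\end{claim}

\begin{proof}
Every guard has a neighbor in $I$ and a neighbor in $J$. Hence neither $\pi(I)$ nor $\pi(J)$ is contained in a member of $\mathcal T$. In particular, each has at least two points. Since no edge joins $I$ to $J$, every point of $\pi(I)$ is equal to or collinear with every point of $\pi(J)$.

Take distinct $a,b\in\pi(I)$. They lie on a common line $\ell$, as otherwise $\pi(J)\subseteq T_{a,b}$. By~\eqref{eq:triangle}, $\pi(J)\subseteq\ell$. Applying~\eqref{eq:triangle} again with two points of $\pi(J)$ gives $\pi(I)\subseteq\ell$.

By~\eqref{eq:block}, the set $(\rho_\ell(I)\cap A)\cup(\rho_\ell(J)\cap B)$ is independent in $H$. Extend it to a maximal independent set $U$. Let $u\in U\cap A$, and let $x$ belong to the cell labeled $u$. If $x\in I$, then $u\in\rho_\ell(I)$. Otherwise $x$ has a neighbor $y\in J$. The label of $y$ cannot be adjacent to $u$, since it would then lie in $\rho_\ell(J)\cap B\subseteq U$. So it equals $u$, and $u\in\rho_\ell(J)$. The case $u\in U\cap B$ is symmetric. Thus $U\subseteq\rho_\ell(I\cup J)$.
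\end{proof}

Fix a smallest transversal of $H$. Take all guards and, for every line, all its cells whose labels belong to this transversal. By the claim, we obtain a strong transversal of $G$. Its size is at most $q^6+q^2(q-1)(q/2)\tau(H)$, which proves the bound on $\sigma(G)$.

For the bound on $\tau(G)$, let $X\subseteq V(G)$, put $Y:=W\setminus X$ and $\gamma:=|Y|/|W|$, and suppose that
\begin{equation}
\label{eq:gamma}
\gamma>\frac{32DM}{q\,\tau(H)} .
\end{equation}
It suffices to show that $X$ is not a transversal. Call a cell {\DEF poor} if it contains at most one vertex of $Y$.

\begin{claim}
Some line has fewer than $\tau(H)$ poor cells.
\end{claim}

\begin{proof}
Let $f:=\mathbf 1_Y-\gamma$, and let $f_t(x)$ be the average of $f$ over $x+C_t$. We use the $L^2$ norm for the uniform probability measure on $W$, so $\|f\|^2\leq\gamma$. The characters $\chi_\xi(x)=(-1)^{\Tr(\xi\cdot x)}$, for $\xi\in W$, form an orthonormal basis. The expansion of $f_t$ is obtained from that of $f$ by keeping only the characters that are trivial on $C_t$.

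Since the trace form is nondegenerate, $\chi_\xi$ is trivial on $C_t$ if and only if $\xi\cdot v_t\in\{0,t^D\}$. For $\xi\neq0$, the expression $\xi\cdot v_t$ is a nonzero polynomial in $t$ of degree less than $D$, so this happens for at most $2D$ values of $t$. As $f$ has mean zero, Parseval's identity gives
$$
\sum_{t\neq0}\|f_t\|^2\leq2D\|f\|^2\leq2D\gamma .
$$
Choose $t\neq 0$ with $\|f_t\|^2\leq2D\gamma/(q-1)\leq4D\gamma/q$.

From~\eqref{eq:gamma} and $\tau(H)\leq2M$ we get $\gamma>4/q$. On a poor coset of $C_t$ we therefore have $f_t\leq2/q-\gamma\leq-\gamma/2$. Hence at most a fraction $16D/(q\gamma)$ of the cosets of $C_t$ are poor. These cosets are distributed among the lines of direction $t$, with $2M$ for each line. One of these lines thus has at most $32DM/(q\gamma)<\tau(H)$ poor cells.
\end{proof}

Let $\ell$ be such a line. The labels of its poor cells do not form a transversal of $H$, so some maximal independent set $U$ of $H$ avoids them. We have $|U|\geq2$, since both sides of $H$ have at least two vertices. Every cell of $\ell$ with its label in $U$ contains two vertices of $Y$, and these have distinct projections. We can therefore form a set $I\subseteq Y$ with one vertex from each of these cells and with $|\pi(I)|\geq2$.

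By~\eqref{eq:block}, the set $I$ is independent and dominates $W_\ell$. Since $\pi(I)$ contains two points of $\ell$, the set $I$ dominates $W\setminus W_\ell$ by~\eqref{eq:triangle}, and all guards by~\eqref{eq:thin}. So $I$ is a maximal independent set of $G$ disjoint from $X$.
\end{proof}

\subsection{Main Result}

\begin{theorem}
\label{thm:main}
Fix $0<\eps<1$. Given a graph $G$ on $n$ vertices, it is $\sig$-hard to distinguish between
\begin{enumerate}[\rm(i)]
\item $\tau(G)\leq n^{\eps}$ and $\tau(G)\geq n/2-n^{1-\eps/20}$, when $G$ is bipartite;
\item $\tau(G)\leq n^{\eps}$ and $\tau(G)\geq n-n^{1-\eps/20}$, when $G$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D:=\lceil7/\eps\rceil$, so that $7\leq D\leq8/\eps$, and let $\delta:=1/(2D-6)$. Given a sufficiently long sentence $\varphi$, take $H$ and $m$ from Lemma~\ref{lem:poly}. Let $q$ be the least power of two with $M:=q^{D-3}\geq m$. Then $q\geq4$, $M\leq2^{D-3}m$, and $m^{\delta}\leq\sqrt q$.

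Enlarge both sides of $H$ to size $M$ by duplicating vertices, each duplicate receiving the neighborhood of its original. A maximal independent set contains a duplicate exactly when it contains the original, so $\tau(H)$ is unchanged. Let $G$ be the graph given by Lemma~\ref{lem:amplify}, and let $n:=|V(G)|\geq q^D$. All of this takes polynomial time.

If $\varphi$ is true, then $\tau(H)\leq\sqrt q$, and so
$$
\sigma(G)\leq2q^6\leq q^7/2\leq n^{\eps}/2 .
$$
If $\varphi$ is false, then $M/\tau(H)\leq2^{D-3}m^{\delta}\leq2^{D-3}\sqrt q$, and so
$$
n-\tau(G)\leq q^6+2^{D+2}D\,q^{D-1/2}=O\big(n^{1-1/(2D)}\big).
$$
Since $1/(2D)\geq\eps/16$, this is at most $n^{1-\eps/20}$ when $\varphi$ is long enough. As $\tau(G)\leq\sigma(G)$, part (ii) follows.

For part (i), output $G':=G\times K_2$, which is bipartite and has $n'=2n$ vertices. We use Lemma~\ref{lem:cover} once more. If $\varphi$ is true, then $\tau(G')\leq2\sigma(G)\leq(n')^{\eps}$. If $\varphi$ is false, then $\tau(G')\geq\tau(G)\geq n'/2-(n')^{1-\eps/20}$.
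\end{proof}

Asking whether $\tau(G)\leq\lfloor n^{\eps}\rfloor$ in part (i) recovers the hardness result of~\cite{CJ}. Applying part (i) with $\eps/2$ in place of $\eps$ gives the following.

\begin{corollary}
For every $0<\eps<1$, approximating $\tau$ within a factor $n^{1-\eps}$ on $n$-vertex bipartite graphs is $\sig$-hard. In particular, no polynomial-time algorithm with an NP oracle does so, unless the polynomial hierarchy collapses to $\mathrm{P}^{\mathrm{NP}}$.
\end{corollary}

Complementing a bipartite graph, or orienting its edges from one side to the other, translates these statements to cliques and posets.

\begin{corollary}
The gap of Theorem~\ref{thm:main}(i), and hence $\sig$-hardness of approximation within $n^{1-\eps}$, also holds for smallest clique transversals in complements of bipartite graphs, and for smallest fibres in posets of height two.
\end{corollary}

\section{Tightness}
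\label{sec:tight}

\subsection{The Two Ends of the Gap}

The closed neighborhood of any vertex is a transversal. Taking a vertex on the larger side shows that $\tau(G)\leq n/2+1$ for bipartite $G$. The constant $1/2$ in Theorem~\ref{thm:main}(i) is therefore optimal.

A set $X$ fails to be a transversal exactly when it is dominated by an independent set disjoint from $X$, and such a set can be taken of size at most $|X|$. Hence $\tau(G)\leq k$ can be decided in time $n^{O(k)}$. So $n^{\eps}$ cannot be replaced by $n^{o(1)}$, unless every problem in $\sig$ can be solved in time $2^{n^{o(1)}}$.

The error term also has the right form. We have not determined the best constant in place of $1/20$, but it is at most $1$ unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}
If $0<\eps<\delta<1$, then $\tau(G)\leq n^{\eps}$ and $\tau(G)\geq n/2-n^{1-\delta}$ can be distinguished in polynomial time on bipartite graphs.
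\end{proposition}

\begin{proof}
Fix a bipartition of $G$ with nonempty sides, and let $G^*$ be the graph of nonedges between the sides. Let $\Delta$ be the maximum degree of $G^*$ and $\nu$ the least size of a vertex cover of $G^*$. Both can be computed in polynomial time, since $G^*$ is bipartite.

A maximal independent set of $G$ is either a whole side or contains an edge of $G^*$, so $\tau(G)\leq\nu+2$. Conversely, every edge of $G^*$ lies in a maximal independent set of $G$, and each vertex of that set is adjacent in $G^*$ to one end of the edge. Thus the neighbors in $G^*$ of a transversal form a vertex cover, and $\nu\leq\Delta\tau(G)$.

If $\tau(G)\leq n^{\eps}$, we get $\nu\leq n^{\eps}\Delta$. Suppose instead that $\tau(G)\geq n/2-n^{1-\delta}$. Then all degrees in $G$, and hence the sizes of both sides, are at least $n/2-n^{1-\delta}-1$. It follows that $\Delta\leq2n^{1-\delta}+2$, while $\nu\geq n/2-n^{1-\delta}-2$. So $\nu>n^{\eps}\Delta$ for large $n$.
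\end{proof}

\subsection{Ratios Close to $n$}

With an NP oracle, the ratio $O(n/\log n)$ can be achieved in polynomial time. Split the vertices into $\lceil\log_2n\rceil$ nearly equal parts, and return a smallest union of parts that the oracle certifies to be a transversal. An optimal transversal meets at most $\tau(G)$ parts, which gives the ratio.

Without an oracle, the ratio $n/c$ can be achieved for every constant $c$ and all $n\geq c$. Search for a smallest transversal among the sets of size at most $c$, and return all vertices if there is none. We conclude by showing that this is optimal. We use the theorem of Downey and Fellows~\cite{DF} that if $k$-cliques can be detected in time $f(k)n^{O(1)}$ for some computable $f$, then $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}
Let $g$ be a computable, nondecreasing, unbounded function with $1\leq g(n)\leq n$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no polynomial-time algorithm approximates $\tau$ within a factor $n/g(n)$ on $n$-vertex bipartite graphs.
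\end{theorem}

\begin{proof}
We use such an algorithm to decide whether a graph $F$ has a $k$-clique. Let $p$ be the least odd prime with $p\geq|V(F)|$ and $g(p)>8(k+1)^2$. Regard $V(F)$ as a subset of $\F_p$, and put $a(u):=(u,u^2)$. For $u\neq v$, the difference $a(v)-a(u)$ determines $v-u$ and $v+u$, and hence the pair $(u,v)$.

Define a graph $G$ as follows. For each $i\in\{0,\dots,k\}$, take a clique consisting of a guard $z_i$ and the vertices $(i,y)$ with $y\in\F_p^2$. For $i<j$, make $(i,y)$ and $(j,y')$ adjacent unless
\begin{itemize}
\item $i=0$ and $y'-y=a(u)$ for some $u\in V(F)$, or
\item $i\geq1$ and $y'-y=a(v)-a(u)$ for some adjacent $u,v\in V(F)$.
\end{itemize}
The double cover $G':=G\times K_2$ has $n$ vertices, where $p\leq n\leq4(k+1)p^2$.

If $u_1,\dots,u_k$ form a clique of $F$, then the sets
$$
\{(0,y),(1,y+a(u_1)),\dots,(k,y+a(u_k))\},\qquad y\in\F_p^2,
$$
are pairwise disjoint maximal independent sets of $G$. Thus $\tau(G')\geq\tau(G)\geq p^2$.

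Suppose now that some closed pair of $G$ avoids all guards. As in the proof of Lemma~\ref{lem:tree}(c), we obtain an independent set $\{(0,y_0),\dots,(k,y_k)\}$. Then $y_i=y_0+a(u_i)$ with $u_i\in V(F)$, for each $i\in[k]$. For $1\leq i<j$, the difference $a(u_j)-a(u_i)$ equals $a(v)-a(u)$ for some edge $uv$, which forces $(u_i,u_j)=(u,v)$. So $F$ has a $k$-clique.

Consequently, if $F$ has no $k$-clique, the guards form a strong transversal and $\tau(G')\leq2(k+1)$. The algorithm then returns at most $8(k+1)^2p^2/g(n)<p^2$, and so it distinguishes the two cases. Since $p$ is at most $2|V(F)|$ plus a computable function of $k$, we get $\mathrm{FPT}=\mathrm{W}[1]$.
\end{proof}

\end{document}
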